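# Anomalous magnetic moments from vector-like leptons with custodially protected lepton masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector-like leptons can give the electron and the muon large anomalous magnetic moments. In the models studied so far with a single Higgs doublet, the same couplings shift the lepton mass and Higgs coupling at tree level, and the lepton Yukawa coupling at one loop. We show that a custodial selection rule removes both corrections and leaves the dipole moment intact. It requires one doublet of hypercharge −3/2 in addition to the singlets and doublet used by Dehghani, Frank and Fuks. We obtain the one-loop dipole moment to all orders in the mixing angles, and the leading logarithm of the residual two-loop Yukawa correction. We prove that the mechanism needs four multiplets, and that our solution is the only such set made of singlets and doublets. The model fits either determination of the electron anomaly, the muon data and any neutrino mass matrix. It predicts a six-lepton signal together with a doubly charged lepton.

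## 1 Introduction

The magnetic moments of the light leptons are among the sharpest tests of the Standard Model (SM). For the muon, the final Fermilab measurement and the 2025 theory prediction give [1]

$$\Delta a_\mu=38(63)\times10^{-11},\tag{1}$$

whereas the earlier data-driven prediction implied about $249\times10^{-11}$. For the electron, the result depends on the atom used to measure the fine-structure constant [2]:

$$\Delta a_e^{\rm Cs}=-102(26)\times10^{-14},\qquad \Delta a_e^{\rm Rb}=34(16)\times10^{-14}.\tag{2}$$

Vector-like leptons (VLLs) produce effects of this size through a chirality flip on the heavy line [3–5]. Dehghani, Frank and Fuks [6] added a charged singlet, a neutral singlet and an SM-like doublet to each generation. Their scan found scenarios that fit the muon anomaly, the rubidium value and the neutrino masses, and that give six-lepton signals. It found none for the caesium value, and its flavour-diagonal couplings give no neutrino mixing. Their two benchmarks also have muon–singlet mixing angles of 0.26 and 0.085, above the precision limit of about 0.03 [4].

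Either sign of $\Delta a_e$ can be obtained with heavier VLLs [5], but at a price. In each of the five two-multiplet models with an unsuppressed dipole moment,

$$\Delta a_\ell=-\mathcal Q\,\frac{m_\ell^2}{32\pi^2v^2}\,{\rm Re}(\kappa_\ell-1),\qquad \mathcal Q\in\{1,5,9\}.\tag{3}$$

Here $v=174$ GeV, and $\kappa_\ell$ is the Higgs coupling of the lepton in SM units [7,8]. This relation underlies the "dipole ellipse", which survives next-to-leading-order corrections in the doublet–singlet model [9]. All five models also correct the Yukawa coupling additively at one loop, and Born, Pesut and Valenti [10] have recently quantified the resulting tuning of the electron mass. This is an instance of the general expectation $\Delta a_\ell\sim m_\ell\,\delta m_\ell/M^2$ for new states of mass $M$ [11]. The model of Ref. [12] has no tree-level mass correction, but its leading dipole moment vanishes and its one-loop Yukawa correction does not.

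We show that VLLs can avoid both corrections. Our results are the following.

1. A model with four multiplets has a chirally enhanced one-loop dipole moment of arbitrary phase. It has no additive tree-level mass correction at any order in $v/M$, and no additive one-loop correction to the Yukawa coupling. Relation (3) does not hold in it.
2. No model with fewer multiplets does this without tuning a doublet mass against a singlet or triplet mass. Among singlets and doublets, the four-multiplet solution is unique.
3. For the caesium value and $M=2$ TeV, the leading-logarithmic mass correction is $0.6\,m_e$. With the same inputs, it is $13\,m_e$ in the best two-multiplet model and $280\,m_e$ in the doublet–singlet model.

Several ingredients are known. Symmetries that separate a magnetic moment from a mass have been proposed for neutrinos [13], including a recent mechanism based on $SU(2)_L$ group factors [14]. Degenerate doublets of hypercharges −1/2 and −3/2 are known to protect $Z$ couplings [15]. Such bidoublets were mentioned in connection with dipole moments in Ref. [16], where the correlation with Higgs decays was expected to persist. The one-loop Yukawa corrections of individual pairs of multiplets appear in Refs. [10,12]. To our knowledge, the selection rule that cancels them for a charged lepton is new, as is the classification.

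Section 2 defines the model and derives the selection rule. Section 3 treats the magnetic moments, the lepton masses, the minimal field content, the neutrinos and the precision tests. Section 4 gives benchmarks and collider signatures, and section 5 concludes. All numbers follow from the closed formulas given below.

## 2 Theoretical framework

Six VLL representations can mix with the ordinary leptons through the Higgs doublet. In the notation of Ref. [6], they are the singlets $\mathcal S_1\equiv E\sim\mathbf 1_{-1}$ and $\mathcal S_2\equiv N\sim\mathbf 1_0$, the doublets $\mathcal D_1\sim\mathbf 2_{-1/2}$ and $\mathcal D_2\sim\mathbf 2_{-3/2}$, and the triplets $\mathcal X_1\sim\mathbf 3_0$ and $\mathcal X_2\sim\mathbf 3_{-1}$.

We give the electron and the muon one copy each of $E$, $N$, $\mathcal D_1$ and $\mathcal D_2$. Each lepton flavour is conserved, apart from a soft term introduced in section 3.4, so we drop the flavour index. Let $L$ and $e$ be the SM doublet and singlet, $H=(H^+,H^0)^T$ and $\tilde H=(H^{0*},-H^-)^T$. The Lagrangian is

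$$\begin{aligned}-\mathcal L={}&M_S(\bar EE+\bar NN)+M_D(\bar{\mathcal D}_1\mathcal D_1+\bar{\mathcal D}_2\mathcal D_2)\\&+\Big[y\,\bar LHe+\lambda_L\,\bar L(HE_R+\tilde HN_R)+\lambda_R(\bar{\mathcal D}_{1L}H+\bar{\mathcal D}_{2L}\tilde H)e\\&\quad+\xi\big(\bar E_LH^\dagger\mathcal D_{1R}-\bar E_L\tilde H^\dagger\mathcal D_{2R}-\bar N_L\tilde H^\dagger\mathcal D_{1R}\big)+{\rm H.c.}\Big].\end{aligned}\tag{4}$$

Its relations among couplings and masses hold at a scale $\Lambda$. All parameters except $\xi$ can be made real and positive. We omit the doublet–singlet couplings of opposite chirality. They break the same chiral symmetries as $y$, and may therefore be as small as $y$ [10]. We call a correction *additive* if it survives at $y=0$.

The signs in Eq. (4) have a group-theoretical meaning. Consider a global symmetry $SU(2)_R\times U(1)_\chi$, with $Y=T_R^3+\chi$. The pairs $H_a=(H,\tilde H)$ and $\mathcal D_a=(\mathcal D_1,\mathcal D_2)$ are $SU(2)_R$ doublets with $\chi=0$ and $-1$. The pair $S_a=(E,N)$ is a conjugate doublet with $\chi=-1/2$, while $L$ and $e$ are singlets. The mass terms and the couplings $\lambda_{L,R}$ are invariant.

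The operators $O_{abc}=\bar S_{aL}H_b^\dagger\mathcal D_{cR}$ decompose as $\mathbf 2\otimes\bar{\mathbf 2}\otimes\mathbf 2=\mathbf 4\oplus\mathbf 2\oplus\mathbf 2$. The two doublets are the traces over $(b,c)$ and over $(a,b)$. Their gauge-invariant members are $O_{111}+O_{122}$ and $O_{111}+O_{221}$. The combination in Eq. (4), $O_{111}-O_{122}-O_{221}$, is orthogonal to both. Hence **$\xi$ is a spurion of pure isospin 3/2**.

Now switch off $y$, the hypercharge coupling $g'$ and the quark Yukawa couplings. Every operator $\bar LHe\,(H^\dagger H)^n$ has isospin 1/2 and the same $\chi$ as $O_{abc}$. Its coefficient must thus contain one more power of $\xi$ than of $\xi^*$. A term linear in $\xi$ would be an invariant map between isospins 3/2 and 1/2, and there is none. Therefore:

> At first order in $\xi$, no operator $\bar LHe\,(H^\dagger H)^n$ is generated at any loop order in $\lambda_L$, $\lambda_R$, the $SU(2)_L$ coupling and the Higgs self-coupling.

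The dipole operator $\bar L\sigma^{\mu\nu}He\,B_{\mu\nu}$ escapes this rule. The hypercharge field couples to $T_R^3$, which carries isospin 1, and $\tfrac12\otimes1$ contains $\tfrac32$.

An additive correction to $y$ must then be of order $\lambda_L\lambda_R\,\xi|\xi|^2$ or $\lambda_L\lambda_R\,\xi g'^2$, or higher. With one external Higgs leg, both terms need two loops. Quark loops enter at that order only through the Higgs self-energy, which is the same for all four components and respects the rule.

The pattern can also follow from a symmetry of the Yukawa couplings themselves. Embed $L$ as the $T_R^3=1/2$ member of a $(\mathbf 2,\mathbf 4)$ of $SU(2)_L\times SU(2)_R$, and embed $E$ and $N$ in a $(\mathbf 1,\mathbf 3)$, both with $\chi=-1$. Lift the three partners of $L$ with soft Dirac masses of order $\Lambda$. The three new Yukawa couplings can now be invariant, while $y$ is forbidden in the symmetric limit. The product of their vertices maps the quartet into $\mathbf 2\otimes\bar{\mathbf 2}\otimes\mathbf 2$, and this map is unique. The products of couplings along the lines $E\mathcal D_1$, $E\mathcal D_2$ and $N\mathcal D_1$ are therefore again in the ratio $1:-1:-1$. We work with the smaller model (4).

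In a constant background $H^0=\phi$, the charged mass matrix in the basis $(e,E,\mathcal D_1^-,\mathcal D_2^-)$ is

$$\mathcal M(\phi)=\begin{pmatrix}y\phi&\lambda_L\phi&0&0\\0&M_S&\xi\phi^*&-\xi\phi\\\lambda_R\phi&0&M_D&0\\\lambda_R\phi^*&0&0&M_D\end{pmatrix},\qquad\det\mathcal M=y\,\phi\,M_SM_D^2.\tag{5}$$

At tree level the lepton is thus exactly massless for $y=0$, at all orders in $\xi$. Define

$$\theta_L=\frac{\lambda_Lv}{M_S},\qquad\theta_R=\frac{\lambda_Rv}{M_D},\qquad\eta=\frac{\xi v}{M_D}.$$

For $y=0$ and $\phi=v$, the normalised left and right null vectors are

$$u_L=\frac{(1,-\theta_L,\theta_L\eta,-\theta_L\eta)}{N_L},\qquad u_R=\frac{(1,0,-\theta_R,-\theta_R)^T}{N_R},\tag{6}$$

with $N_L^2=1+\theta_L^2(1+2|\eta|^2)$ and $N_R^2=1+2\theta_R^2$. To first order in $y$, the mass is $m_\ell=yv/(N_LN_R)$, and

$$\kappa_\ell=\frac{\partial\ln m_\ell}{\partial\ln v}=1-\frac{\theta_L^2(1+4|\eta|^2)}{N_L^2}-\frac{2\theta_R^2}{N_R^2}.\tag{7}$$

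This is real and contains no term enhanced by $1/m_\ell$.

The neutral mass matrix, with rows $(\nu,N,\mathcal D_1^0)_L$ and columns $(N,\mathcal D_1^0)_R$, is

$$\mathcal M_0=\begin{pmatrix}\lambda_Lv&0\\M_S&-\xi v\\0&M_D\end{pmatrix}.\tag{8}$$

The state $\mathcal D_2^{--}$ does not mix and has mass $M_D$.

## 3 Results

### 3.1 Anomalous magnetic moments of the muon and the electron

For VLLs well above the weak scale, the leading contribution comes from loops of the Higgs and Goldstone bosons. Consider a scalar $\varphi$ and a fermion $\psi$ of charge $Q$, with $-\mathcal L\supset y^L\varphi\,\bar\ell_L\psi_R+y^R\varphi^*\bar\psi_L\ell_R+{\rm H.c.}$ The chirally enhanced term is [5,17]

$$\Delta a_\ell=\frac{m_\ell m_\psi}{8\pi^2}\,{\rm Re}(y^Ly^R)\int_0^1\!dx\,\frac{-Qx^2-(1+Q)x(1-x)}{xm_\psi^2+(1-x)m_\varphi^2}.$$

Let $W_{|Q|}$ be the sum of $y^Ly^R/m_\psi$ over all scalars and all heavy fermions of charge $Q$. For $m_\psi\gg m_\varphi$ we obtain

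$$\Delta a_\ell=\frac{m_\ell}{16\pi^2}\,{\rm Re}\,(-W_0+W_1+3W_2).\tag{9}$$

We evaluate the three sums at $y=0$, in terms of

$$m_*=\frac{\xi\,\theta_L\theta_R\,v}{N_LN_R}.$$

*Singly charged fermions.* Let $Y$ be the coupling matrix of either real neutral scalar $\varphi$ in the mass basis, with index 0 for the light lepton. Up to a non-zero factor, the determinant in Eq. (5) expands as $\varphi Y_{00}+O(\varphi^2)$. It vanishes identically, so $Y_{00}=0$. The next term is then $-\varphi^2\sum_\psi Y_{0\psi}Y_{\psi0}/m_\psi$, which must vanish too. Hence $W_1=0$.

The other two sums involve the charged Goldstone boson. Its couplings are

$$\begin{aligned}-\mathcal L\supset{}&\lambda_L(H^+\bar\nu_LE_R-H^-\bar e_LN_R)+\lambda_R(H^+\bar{\mathcal D}^0_{1L}-H^-\bar{\mathcal D}^{--}_{2L})\,e\\&+\xi\,(H^-\bar E_L\mathcal D^0_{1R}+H^+\bar E_L\mathcal D^{--}_{2R}+H^+\bar N_L\mathcal D^-_{1R})+{\rm H.c.}\end{aligned}$$

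*The doubly charged fermion.* Projecting on Eq. (6) gives $y^L=-\xi\theta_L/N_L$ and $y^R=-\lambda_R/N_R$. Hence $W_2=m_*/v^2$.

*Neutral fermions.* In the basis of Eq. (8), the couplings form a row and a column,

$$y^L=-\frac{(\lambda_L,\ \xi\theta_L)}{N_L},\qquad y^R=\frac{(0,\,-\xi\theta_R,\ \lambda_R)^T}{N_R}.$$

The equation $\mathcal M_0z=y^R$ has the unique solution $z=\big(0,\ \theta_R/(vN_R)\big)^T$. Hence $W_0=y^Lz=-m_*/v^2$.

Inserting the three sums in Eq. (9) gives

$$\boxed{\ \Delta a_\ell=\frac{m_\ell\,{\rm Re}\,m_*}{4\pi^2v^2}\simeq\frac{m_\ell\,v}{4\pi^2}\,\frac{\lambda_L\lambda_R\,{\rm Re}\,\xi}{M_SM_D}\ }\tag{10}$$

The first form holds to all orders in $\theta_L$, $\theta_R$ and $\eta$. We have dropped relative corrections of order $(m_h^2/M^2)\ln(M^2/m_h^2)$, and non-enhanced terms of order $m_\ell^2\theta_{L,R}^2/(16\pi^2v^2)$.

As a check, the published coefficients of the pairs $E\mathcal D_1$, $E\mathcal D_2$ and $N\mathcal D_1$ are $-1$, $-5$ and $0$, in units of $m_\ell v\lambda_L\xi\lambda_R/(16\pi^2M_SM_D)$ [8]. Weighting them by $1,-1,-1$ gives 4, in agreement with Eq. (10).

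The sign of $\xi$ is free for each flavour, so both values in Eq. (2) can be combined with either muon value. The imaginary part gives an electric dipole moment $|d_\ell|=e\,|{\rm Im}\,m_*|/(8\pi^2v^2)$, while Eq. (7) does not depend on the phase of $\xi$. The model therefore does not lie on the dipole ellipse. We take $\xi$ real below, as the electron electric dipole moment requires of any such explanation of $\Delta a_e$ [5].

### 3.2 Radiative stability of the charged-lepton masses

We now check the cancellation diagram by diagram, for an arbitrary set of VLLs. A *chain* $j$ is a fermion line $L\to F\to\mathcal D\to e$, where $F$ is a singlet or triplet mass eigenstate. Its three Higgs legs are labelled 1, 2 and 3 in that order. Let $c_j$ be the product of its three couplings, and let $\rho_j=M_{\mathcal D}/M_F$.

Table 1 lists the six possible chains. Setting the three Higgs fields equal in the second column gives $kH(H^\dagger H)$. Contracting legs (2,3), (1,2) or (1,3) gives $H$ times $n_D$, $n_F$ or $n_{FD}$. The entries follow from $\langle H^iH^{j*}\rangle\propto\delta^{ij}$ and $\sigma^a_{ij}\sigma^a_{kl}=2\delta_{il}\delta_{kj}-\delta_{ij}\delta_{kl}$. Finally, $k_2$ is the part of the coefficient of $H^0H^+H^-$ in which a doubly charged fermion joins the two charged legs.

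**Table 1.** Group factors of the six chains. The columns $k$ and $q$ agree with Table 3 of Ref. [8], where $c_{LR}=-q$.

| Chain | Higgs structure | $k$ | $n_D$ | $n_F$ | $n_{FD}$ | $k_2$ | $q$ |
|---|---|---|---|---|---|---|---|
| $E\mathcal D_1$ | $H_1(H_2^\dagger H_3)$ | 1 | 2 | 1 | 0 | 0 | 1 |
| $E\mathcal D_2$ | $H_1(\tilde H_2^\dagger\tilde H_3)$ | 1 | 2 | 0 | 1 | 1 | 5 |
| $N\mathcal D_1$ | $\tilde H_1(\tilde H_2^\dagger H_3)$ | 0 | 0 | 1 | −1 | 0 | 0 |
| $\mathcal X_1\mathcal D_1$ | $\sigma^a\tilde H_1(\tilde H_2^\dagger\sigma^aH_3)$ | 2 | 0 | 3 | 3 | 0 | 2 |
| $\mathcal X_2\mathcal D_1$ | $\sigma^aH_1(H_2^\dagger\sigma^aH_3)$ | 1 | 0 | 3 | 0 | 2 | 9 |
| $\mathcal X_2\mathcal D_2$ | $\sigma^aH_1(\tilde H_2^\dagger\sigma^a\tilde H_3)$ | −1 | 0 | 0 | −3 | −1 | −5 |

Expand $kH^0(H^\dagger H)$ to second order in the scalar fluctuations. In units of $c_jv/(M_FM_{\mathcal D})$, this gives $W_1=-2k$, $W_2=-k_2$ and $W_0=-(k-k_2)$. At leading order in the mixing, therefore,

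$$\delta m^{\rm tree}=v^3\sum_j\frac{k_jc_j}{M_FM_{\mathcal D}},\qquad\Delta a_\ell=-\frac{m_\ell v}{16\pi^2}\,{\rm Re}\sum_j\frac{q_jc_j}{M_FM_{\mathcal D}},\qquad q=k+4k_2.\tag{11}$$

The additive one-loop Yukawa correction consists of exactly the three contractions. Each heavy propagator contributes $M/(p^2+M^2)$ in Euclidean momentum, or $1/M$ if it lies outside the loop. In the $\overline{\rm MS}$ scheme,

$$\delta y=\sum_j\frac{c_j}{16\pi^2}\left[n_D\,\rho_j\Big(1+\ln\frac{\mu^2}{M_{\mathcal D}^2}\Big)+\frac{n_F}{\rho_j}\Big(1+\ln\frac{\mu^2}{M_F^2}\Big)+n_{FD}\,G(\rho_j)\right],\tag{12}$$

where $G(\rho)=\rho\ln\rho^2/(\rho^2-1)$. For a single chain this has the structure found in Refs. [10,12].

Our model contains the first three chains, with weights $1,-1,-1$ and equal masses. The weighted sums of $k$, $n_D$, $n_F$ and $n_{FD}$ all vanish, while that of $q$ is $-4$. Thus $\delta m^{\rm tree}=\delta y=0$ for every $M_S$, $M_D$ and $\mu$. The cancellation occurs in the integrand, so it also holds for a massive Higgs doublet.

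The leading two-loop term follows from one-loop running below $\Lambda$. Write $\xi_A,\xi_B,\xi_C$ for the heavy–heavy couplings of the first three chains. Write $\lambda_E,\lambda_N,\lambda_1,\lambda_2$ for the mixing couplings of $E,N,\mathcal D_1,\mathcal D_2$, and $M_1,M_2$ for the doublet masses. Define $b(P)=16\pi^2\,d\ln P/d\ln\mu$.

We apply the general one-loop equations [18] and drop terms common to an $SU(2)_R$ multiplet. Hypercharge contributes $-3g'^2(Y_L^2+Y_R^2)$ to the coupling or mass of two fermions with hypercharges $Y_{L,R}$. Wave-function renormalisation contributes $2|\xi|^2$, $|\xi|^2$, $|\xi|^2$ and $|\xi|^2/2$ for $E_L$, $N_L$, $\mathcal D_{1R}$ and $\mathcal D_{2R}$. Vertex corrections contribute $2|\xi_B|^2-2|\xi_C|^2$, $2|\xi_A|^2$ and $-2|\xi_A|^2$ to $b(\xi_A)$, $b(\xi_B)$ and $b(\xi_C)$. Adding these terms gives

$$\begin{aligned}b(\xi_AM_1\lambda_1)&=4|\xi|^2-9g'^2,&b(\xi_BM_2\lambda_2)&=5|\xi|^2-33g'^2,\\b(\lambda_EM_E\xi_A)&=5|\xi|^2-\tfrac{27}2g'^2,&b(\lambda_NM_N\xi_C)&=|\xi|^2-\tfrac32g'^2.\end{aligned}\tag{13}$$

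With $t=\ln(\Lambda/\mu)$, the two sums that vanished at $\Lambda$ become

$$\begin{aligned}P_R&\equiv\xi_AM_1\lambda_1+\xi_BM_2\lambda_2=\xi M_D\lambda_R\,(|\xi|^2-24g'^2)\,\frac{t}{16\pi^2},\\P_L&\equiv\lambda_EM_E\xi_A+\lambda_NM_N\xi_C=\lambda_LM_S\xi\,(12g'^2-4|\xi|^2)\,\frac{t}{16\pi^2}.\end{aligned}$$

By Eq. (12), they feed the Yukawa coupling at the rate

$$16\pi^2\,\frac{d\,\delta y}{dt}=\frac{4\lambda_LP_R}{M_S}+\frac{2\lambda_RP_L}{M_D}.$$

Integrating down to $M\sim M_{S,D}$, with $t_\Lambda=\ln(\Lambda/M)$, we find

$$\delta y=\frac{\lambda_L\xi\lambda_R\,t_\Lambda^2}{(16\pi^2)^2}\left[(2|\xi|^2-48g'^2)\frac{M_D}{M_S}+(12g'^2-4|\xi|^2)\frac{M_S}{M_D}\right].\tag{14}$$

This is the leading logarithm. We have not computed the single-logarithmic and constant two-loop terms, which can change its size by a factor of order one when $t_\Lambda$ is moderate.

The same rules give $b(\xi_A\lambda_1/M_1)=2|\xi|^2-6g'^2$ and $b(\xi_B\lambda_2/M_2)=4|\xi|^2-6g'^2$. Hypercharge running therefore does not spoil the tree-level cancellation at this order. The logarithmic remainder is $\delta m^{\rm tree}=2|\xi|^2t_\Lambda\,m_*/(16\pi^2)$. Finite one-loop terms of order $(g'^2,|\xi|^2)\,m_*/(16\pi^2)$ also remain. By power counting, they shift $\kappa_e$ at the percent level for the values in Eq. (2).

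For equal masses and $|\xi|^2\ll18g'^2$, Eqs. (10) and (14) combine to

$$|\Delta a_\ell|=\frac{16\pi^2}{9g'^2t_\Lambda^2}\,\frac{m_\ell\,|v\,\delta y|}{M^2}.\tag{15}$$

The usual coefficient of order one is enhanced by an inverse loop factor. For $g'^2=0.13$ and $\Lambda=10M$ it is about 25. With the same inputs, Eqs. (11) and (12) give at most 5/3 for a two-multiplet model.

**Table 2.** Additive corrections to the electron mass for $\Delta a_e=-1.02\times10^{-12}$, with all VLL masses equal to 2 TeV and the parameters defined at $\mu=\Lambda=20$ TeV. The last entry of the bottom row uses Eq. (14).

| Model | $\kappa_e$ (tree level) | $\delta m^{\rm tree}/m_e$ | $v\,\delta y/m_e$ |
|---|---|---|---|
| $E\mathcal D_1$ | 38 | 19 | 260 |
| $E\mathcal D_2$ | 8.5 | 3.7 | 38 |
| $\mathcal X_1\mathcal D_1$ | 38 | 19 | 155 |
| $\mathcal X_2\mathcal D_1$ | 5.2 | 2.1 | 29 |
| $\mathcal X_2\mathcal D_2$ | 8.5 | 3.7 | 9.4 |
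| Eq. (4) | 1.00 | 0 | 0.6 |

For the caesium value and $\Lambda=10M$, the condition $|v\,\delta y|\le m_e$ restricts every two-multiplet model with equal masses to $M\lesssim0.65$ TeV. This is well below the ATLAS limit of 1.22 TeV on an SM-like doublet coupled to electrons [19]. In our model the same condition allows $M\lesssim2.5$ TeV, or 4.4 TeV for the rubidium value.

### 3.3 Minimal field content

Consider any set of the six representations, with repetitions allowed and the opposite-chirality couplings omitted as before. We call a model *protected* if three conditions hold:

- **(a)** $\delta m^{\rm tree}=0$ in Eq. (11).
- **(b)** $\delta y=0$ in Eq. (12) for all $\mu$, and this remains true when all doublet masses are multiplied by any common $r>0$.
- **(c)** The dipole sum in Eq. (11) is non-zero.

The rescaling in (b) excludes accidental cancellations. No symmetry commuting with $SU(2)_L$ relates a doublet mass to a singlet or triplet mass.

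Condition (b) implies

$$\sum_jn_Dc_j\rho_j=0,\qquad\sum_j\frac{n_Fc_j}{\rho_j}=0,\qquad\sum_{j:\,\rho_j=\rho}n_{FD}\,c_j=0\quad\text{for each }\rho.\tag{16}$$

Indeed, the coefficient of $\ln\mu^2$ is $r$ times the first sum plus $1/r$ times the second, so both vanish. What remains of Eq. (12) has the form $Ar+B/r+\sum_jn_{FD}c_jG(r\rho_j)$. Since $G$ vanishes at zero and at infinity, $A=B=0$. Finally, $G(e^s)=s/\sinh s$ is integrable and non-zero, so Fourier transformation shows that its distinct translates are linearly independent. This gives the third condition.

*At least four multiplets are needed.* Three multiplets support at most two chains with $c_j\neq0$. Every row of Table 1 has a non-zero entry among $(n_D,n_F,n_{FD})$, so a single chain violates Eq. (16). Two chains can satisfy it only if their non-zero entries lie in the same columns. By inspection, this leaves two cases.

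- The chains are of the same type. Then $q$ is a fixed multiple of $k$, or both vanish, so (a) contradicts (c).
- The chains are $N\mathcal D_1$ and $\mathcal X_1\mathcal D_1$. Only the second has $k\neq0$, so (a) fails.

*The singlet–doublet solution is unique.* Take four multiplets, all singlets or doublets. Let $T_A$ and $T_B$ be the total contributions to $\delta m^{\rm tree}$ from chains of types $E\mathcal D_1$ and $E\mathcal D_2$. Conditions (a) and (c) read $T_A+T_B=0$ and $T_A+5T_B\neq0$. Both are therefore non-zero, so $E$, $\mathcal D_1$ and $\mathcal D_2$ are present.

Suppose that the fourth multiplet is not $N$. The chains with $n_{FD}\neq0$ are then all of type $E\mathcal D_2$. There is either one such chain, or two that share a multiplet. The third condition in Eq. (16) forces their couplings to vanish, or to be opposite with equal masses. In both cases $T_B=0$, a contradiction.

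The fourth multiplet is thus $N$, and there are three chains, with products $c_A,c_B,c_C$. Condition (a) and the first sum in Eq. (16) give

$$\frac{c_A}{M_1}+\frac{c_B}{M_2}=0,\qquad c_AM_1+c_BM_2=0.$$

Hence $M_1=M_2$ and $c_B=-c_A$. The third condition then gives $M_N=M_E$ and $c_C=c_B$. These are exactly the masses and coupling products of Eq. (4), so the isospin-3/2 pattern is forced.

Solutions with triplets also exist. For example, the last three rows of Table 1, with weights $1,-1,1$ and degenerate triplets and doublets, form a protected model with $\sum q=-12$. In every case, $q=k+4k_2$ shows that (a) and (c) need a chain with $k_2\neq0$. **Every protected model contains a doubly charged lepton.**

### 3.4 Properties of the neutrino sector

The singlet $N$ required by the selection rule also provides an inverse seesaw [20]. We add one such singlet for the tau flavour, together with the soft term

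$$-\mathcal L\supset\tfrac12\,\mu_{\alpha\beta}\,\overline{N^c_{L\alpha}}\,N_{L\beta}+{\rm H.c.}$$

The massless state of Eq. (8) has an $N_L$ component

$$s_\alpha=-\frac{\theta_L}{\sqrt{1+\theta_L^2(1+|\eta|^2)}},$$

evaluated with the parameters of flavour $\alpha$, and with $\eta=0$ for the tau. At tree level and to first order in $\mu_{\alpha\beta}$,

$$(m_\nu)_{\alpha\beta}=s_\alpha\,\mu_{\alpha\beta}\,s_\beta.\tag{17}$$

Any complex symmetric matrix $m_\nu$ is obtained by choosing $\mu_{\alpha\beta}=(m_\nu)_{\alpha\beta}/(s_\alpha s_\beta)$. This includes both mass orderings, the three mixing angles and all phases.

For $|s_\alpha|\simeq0.006$, the entries of $\mu_{\alpha\beta}$ are of order a keV. They are the only source of flavour violation and carry two units of lepton number. The $\mu\to e\gamma$ amplitude is therefore quadratic in them and negligible.

The complete model has nine VLL multiplets, the same number as Ref. [6]. It needs neither additional right-handed neutrinos nor Yukawa couplings of order $10^{-13}$.

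### 3.5 Electroweak precision tests

The shift of a $Z$ coupling, in units of $g/c_W$, is the change in the expectation value of $T_L^3$. The vector $u_R$ has equal components with $T_L^3=\pm\tfrac12$, so the right-handed coupling is unchanged at tree level, as in Ref. [15]. To leading order, the null vectors of Eqs. (5) and (8) give

$$\delta g_R^\ell=0,\qquad\delta g_L^\ell=-\delta g_L^\nu=\tfrac12\theta_L^2,\qquad\frac{\delta g_W}{g_W}=-\theta_L^2.\tag{18}$$

For the benchmarks below, these shifts are at most $4\times10^{-5}$ for the electron and $1.4\times10^{-4}$ for the muon. For comparison, the limit $\theta_L\lesssim0.03$ of Ref. [4] corresponds to $\delta g_L^\mu\simeq4.5\times10^{-4}$.

The oblique parameters $\hat S$ and $\hat T$ arise at one loop. By power counting they are of order $\lambda^2v^2/(16\pi^2M^2)\lesssim10^{-5}$ for Yukawa couplings $\lambda\le0.5$, far below the present per-mille sensitivity.

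## 4 Collider phenomenology

Table 3 gives two benchmarks. The flavours are independent, so either electron column may be paired with either muon column.

**Table 3.** Benchmarks with $M_D=2$ TeV and $M_S=3$ TeV. The last three rows use Eqs. (10), (7) and (14), with $t_\Lambda=\ln10$. Higher-order corrections to Eq. (10) can be absorbed in $\xi$.

| | BM I, $e$ | BM I, $\mu$ | BM II, $e$ | BM II, $\mu$ |
|---|---|---|---|---|
| $\lambda_L$ | 0.1 | 0.1 | 0.1 | 0.2 |
| $\lambda_R$ | 0.2 | 0.2 | 0.2 | 0.5 |
| $\xi$ | −0.136 | 0.245 | 0.045 | 0.32 |
| $\Delta a_\ell$ | $-102\times10^{-14}$ | $38\times10^{-11}$ | $34\times10^{-14}$ | $248\times10^{-11}$ |
| $\kappa_\ell-1$ | $-6\times10^{-4}$ | $-6\times10^{-4}$ | $-6\times10^{-4}$ | $-4\times10^{-3}$ |
| $\lvert v\,\delta y\rvert/m_\ell$ | 0.4 | 0.004 | 0.1 | 0.03 |

The doublets lie well above the ATLAS limits of 1.22 TeV for electrons and 1.27 TeV for muons [19]. Those limits assume one doublet, and we have not recast them for two.

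### 4.1 A signature with six charged leptons

In both benchmarks $M_S-M_D\gg|\xi|v$, so the doublets mix little with the singlets and decay through $\lambda_R$. Hypercharge running splits the two doublets by $12g'^2t_\Lambda M_D/(16\pi^2)\simeq45$ GeV. This exceeds their mutual mixing, of order $\lambda_R^2v^2/M_D$, so $\mathcal D_1^-$ and $\mathcal D_2^-$ are approximate mass eigenstates.

Each couples with equal strength to the Higgs boson and the neutral Goldstone boson. Each therefore decays to $\ell Z$ half of the time. For one flavour, the six-lepton rate is

$$\sigma_{6\ell}=\tfrac14\,{\rm BR}(Z\to e^+e^-,\mu^+\mu^-)^2\,\big[\sigma(\mathcal D_1^+\mathcal D_1^-)+\sigma(\mathcal D_2^+\mathcal D_2^-)\big].\tag{19}$$

Far above the $Z$ pole, the leading-order Drell–Yan cross section for a state with quantum numbers $(T^3,Y)$ is proportional to

$$\sum_{q_L,\,q_R}\big(T^3_qT^3+\tan^2\theta_W\,Y_qY\big)^2.$$

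For $\tan^2\theta_W=0.30$, this factor takes the following values.

| Initial state | $\mathcal D_1^-$ | $\mathcal D_2^-$ | $\mathcal D_2^{--}$ |
|---|---|---|---|
| $u\bar u$ | 0.0856 | 0.1206 | 0.1956 |
| $d\bar d$ | 0.0531 | 0.1281 | 0.0531 |

Parton luminosities are positive, so a ratio of hadronic cross sections lies between the two partonic ratios. At equal masses, $\sigma_{6\ell}$ is thus between 2.4 and 3.4 times the rate from a single SM-like doublet. This holds at any collider energy and for any parton densities.

The absolute rate at 2 TeV is much smaller than for the light benchmarks of Ref. [6]. We make no claim about discovery significance.

### 4.2 A signature with a same-sign resonance

The doubly charged state decays as $\mathcal D_2^{--}\to\ell^-W^-$. By the same argument, its pair-production rate is between 1.0 and 2.3 times that of $\mathcal D_1^+\mathcal D_1^-$. The model therefore predicts a same-sign $\ell W$ resonance within a few percent of the $\ell Z$ resonances. The singlet–doublet model of Ref. [6] has no such state, whereas every protected model has one.

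## 5 Summary and conclusions

An isospin-3/2 custodial spurion separates the dipole moment of a charged lepton from its mass. The dipole moment, Eq. (10), arises at one loop. The additive tree-level mass correction vanishes exactly, and the additive Yukawa correction starts at two loops. Each correction is thus postponed by one order relative to the two-multiplet models, and the leading-order link between dipole moments and Higgs couplings is removed.

The mechanism needs at least four multiplets, and its four-multiplet realisation with singlets and doublets is unique. That model accommodates both signs of $\Delta a_e$, either value of $\Delta a_\mu$ and the full neutrino mass matrix, with TeV-scale states and couplings no larger than 0.5.

The cancellations and the classification are exact at the stated orders. The numerical gain in Table 2 relies on the leading two-loop logarithm, and a full two-loop calculation would sharpen it. We have not addressed the tuning of the Higgs mass. The most direct test of the mechanism is the doubly charged lepton.

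## References

[1] Muon $g-2$ Collaboration, arXiv:2506.03069; R. Aliberti et al., arXiv:2505.21476.

[2] X. Fan, T. G. Myers, B. A. D. Sukra and G. Gabrielse, arXiv:2209.13084; R. H. Parker et al., Science 360 (2018) 191; L. Morel et al., Nature 588 (2020) 61.

[3] K. Kannike, M. Raidal, D. M. Straub and A. Strumia, arXiv:1111.2551.

[4] R. Dermíšek and A. Raval, arXiv:1305.3522.

[5] A. Crivellin, M. Hoferichter and P. Schmidt-Wellenburg, arXiv:1807.11484.

[6] P. Dehghani, M. Frank and B. Fuks, arXiv:2403.11862.

[7] R. Dermíšek, K. Hermanek, N. McGinnis and S. Yoon, arXiv:2205.14243 and arXiv:2302.14144.

[8] G. Daberstiel, K. Möhling, D. Stöckinger and H. Stöckinger-Kim, arXiv:2603.21414.

[9] K. Möhling, arXiv:2610.10841.

[10] L. Born, M. Pesut and A. Valenti, arXiv:2612.19263.

[11] A. Czarnecki and W. J. Marciano, arXiv:hep-ph/0102122.

[12] N. Arkani-Hamed and K. Harigaya, arXiv:2106.01373.

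[13] M. B. Voloshin, Sov. J. Nucl. Phys. 48 (1988) 512; S. M. Barr, E. M. Freire and A. Zee, Phys. Rev. Lett. 65 (1990) 2626.

[14] *Decoupling Neutrino Magnetic Moment from Mass with $SU(2)_L$ Invariance*, arXiv:2506.15777.

[15] K. Agashe, R. Contino, L. Da Rold and A. Pomarol, arXiv:hep-ph/0605341; F. del Aguila, A. Carmona and J. Santiago, arXiv:1007.4206.

[16] A. Falkowski, D. M. Straub and A. Vicente, arXiv:1312.5329.

[17] J. P. Leveille, Nucl. Phys. B 137 (1978) 63.

[18] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B 236 (1984) 221; M. Luo, H. Wang and Y. Xiao, arXiv:hep-ph/0211440.

[19] ATLAS Collaboration, arXiv:2411.07143.

[20] R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D 34 (1986) 1642.
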